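\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cof}{(\text{cofinal subset})}
\newcommand{\Pk}{P_\kappa}
\newcommand{\rest}{{\restriction}}

\title{A Partition Theorem for Chains of Small Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is consistent, relative to a supercompact cardinal, that $\kappa$ is the least measurable cardinal and that $\Pk\lambda$ has Jech's partition property, in every finite exponent, for a proper class of $\lambda$. We also prove in ZFC that a directed set of size less than $\aleph_\omega$ with the partition property for triples has finite character.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's Theorem says that however the pairs of natural numbers are colored with two colors, some infinite set has all its pairs of one color. For an uncountable cardinal the same statement is a large cardinal axiom. By a classical theorem it is a compactness principle in disguise: an inaccessible cardinal satisfies it if and only if it has the tree property. This paper is concerned with the corresponding question for directed sets.

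Let $D$ be a directed partially ordered set with no maximal element. An \emph{$r$-chain} is a strictly increasing $r$-tuple of elements of $D$. We write
\[
D\to\cof^r_\theta
\]
if for every coloring of the $r$-chains with $\theta$ colors there is a cofinal $H\subseteq D$ that is \emph{homogeneous}, meaning that all $r$-chains in $H$ have the same color.

The main example is the set $\Pk\lambda$ of all subsets of $\lambda$ of size less than $\kappa$, ordered by inclusion. Throughout, $\kappa$ is regular and uncountable. Jech \cite{J} introduced the partition property for $\Pk\lambda$ along with a two-cardinal tree property, and the latter characterizes strong compactness. If the homogeneous set is required to be \emph{stationary}, the partition property characterizes supercompactness instead. Magidor \cite{Ma} showed that $\kappa$ is supercompact if the stationary version holds for pairs and arbitrarily large $\lambda$, and Menas \cite{Me} proved the converse.

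The cofinal version lies in between: for triples it implies the tree property (see \cite{C,DZ}). It can be obtained by forcing for a given $\lambda$, even in a hereditary form \cite{Sh}. As far as we know, the only cardinals that have been shown to satisfy it for arbitrarily large $\lambda$ are the supercompact ones. This raises the question whether Magidor's theorem remains true with ``cofinal'' in place of ``stationary''. It does not:

\begin{theorem}\label{least}
If the existence of a supercompact cardinal is consistent, then so is the following. The least measurable cardinal $\kappa$ satisfies
\[
\Pk\lambda\to\cof^r_\theta\qquad\text{for all }r<\omega,\ \theta<\kappa
\]
whenever $\lambda>\kappa$ is regular and is not the successor of a cardinal of cofinality less than $\kappa$.
\end{theorem}

The least measurable cardinal is not even $2^\kappa$-supercompact. The theorem covers $\kappa^+$ and every double successor above $\kappa$. We have not been able to treat singular $\lambda$, or the successors that are excluded in the statement.

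Theorem \ref{least} follows from a result of ZFC. Call $\kappa$ \emph{indestructibly weakly compact} if it is weakly compact in every extension by $\kappa$-directed closed forcing, the trivial one included. Call $\lambda>\kappa$ \emph{$\kappa$-inaccessible} if it is regular and $\nu^{<\kappa}<\lambda$ for all $\nu<\lambda$. An ultrafilter on $\Pk\lambda$ is \emph{fine} if it contains $\{a:\gamma\in a\}$ for each $\gamma<\lambda$.

\begin{theorem}\label{main}
Let $\kappa$ be indestructibly weakly compact and let $\lambda$ be $\kappa$-inaccessible. If $\Pk\lambda$ carries a fine $\kappa$-complete ultrafilter, then $\Pk\lambda\to\cof^r_\theta$ for all $r<\omega$ and $\theta<\kappa$.
\end{theorem}

No normality is assumed. It follows that an indestructibly weakly compact cardinal is strongly compact if and only if it has the partition property for triples for arbitrarily large $\lambda$. The proof also gives a two-cardinal form of the classical equivalence, one $\lambda$ at a time:

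\begin{theorem}\label{equiv}
Let $\kappa$ be indestructibly weakly compact and let $\lambda=2^{<\lambda}$ be $\kappa$-inaccessible. The following are equivalent:
\begin{enumerate}
\item $\Pk\lambda\to\cof^3_2$;
\item $\Pk\lambda\to\cof^r_\theta$ for all $r<\omega$ and $\theta<\kappa$;
\item (the tree property) for any functions $h_y:y\to2$, $y\in\Pk\lambda$, there is $h:\lambda\to2$ such that every $x\in\Pk\lambda$ is included in some $y$ with $h_y\rest x=h\rest x$.
\end{enumerate}
\end{theorem}

Among small directed sets, the known examples of the partition property are of a special kind. A directed set has \emph{finite character} if it has a cofinal subset within which every element has finitely many predecessors. Galvin proved that under $\mathrm{MA}_{\aleph_1}$ every such set of size $\aleph_1$ has the partition property (see \cite{JS}). Jech and Shelah \cite{JS} proved in ZFC that $[\omega_1]^{<\omega}$ has it for pairs. They also showed that in the Cohen model the partition property and finite character are equivalent for sets of size $\aleph_1$. Their Problem 3 asks whether a directed set of size $\aleph_1$ can have the first without the second.

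\begin{theorem}\label{finite}
A directed set $D$ with no maximal element has finite character in each of the following cases:
\begin{enumerate}
\item $|D|<\aleph_\omega$ and $D\to\cof^3_2$;
\item $|D|=\aleph_1$, $D\to\cof^2_2$, and either $\mathfrak b=\aleph_1$ or $\mathrm{MA}_{\aleph_1}$ holds.
\end{enumerate}
\end{theorem}

Thus the answer to that problem is negative, in ZFC, if the partition property is understood to include triples. Case (2) includes the Cohen model, where $\mathfrak b=\aleph_1$, and provides a converse to Galvin's theorem. For pairs alone we do not settle the problem in ZFC.

\section{Proof of Theorem 2}

Fix $\kappa$ and $\lambda$ as in the theorem, and put $P=\Pk\lambda$. Note that $\kappa$ is inaccessible and $|P|=\lambda$. Fix $r\ge1$, $\theta<\kappa$ and a coloring $F$ of the $r$-chains, and extend $F$ arbitrarily to a function $F:P^r\to\theta$.

The stems and approximations used below are modeled on the pairs $(a,A)$ and the approximations of \cite[\S2]{JS}. The construction there relies on the sets being finite in order to pass through limit stages. We shall instead carry along one stem for each $a\in P$, and let the ultrafilter take a vote among them.

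A function on $P$ is \emph{local} if, for some $\gamma<\lambda$, its value at $a$ depends only on $a\cap\gamma$. A subset of $P$ is local if its characteristic function is. As $\lambda$ is regular, a function whose values are determined by those of fewer than $\lambda$ local functions is local. For the sake of Theorem \ref{equiv} we assume only that
\[
\text{$U$ is a fine $\kappa$-complete ultrafilter in the field of local sets.}\tag{$*$}
\]
``Almost all'' refers to $U$.

\begin{definition}
A \emph{stem} is a pair $(b,\alpha)$ with $\alpha<\lambda$ and $b\in\Pk\alpha$. A stem $(c,\beta)$ \emph{extends} $(b,\alpha)$ if $\beta\ge\alpha$ and $c\cap\alpha=b$. Let $\mathbb P$ be the set of stems.

A \emph{state} is a pair $S=(\sigma,\alpha)$, where $\alpha<\lambda$ and $\sigma:P\to\Pk\alpha$ is a local function such that each $\gamma<\alpha$ belongs to $\sigma(a)$ for almost all $a$. We call $\alpha$ the \emph{height} of $S$ and write $S(a)$ for the stem $(\sigma(a),\alpha)$.

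A state $T$ \emph{extends} $S$ if $T(a)$ extends $S(a)$ for almost all $a$. It extends $S$ \emph{everywhere} if this holds for all $a$. Let $\mathbb S$ be the set of states, preordered by extension.
\end{definition}

There is a trivial state of height $0$. A state $(\sigma,\alpha)$ has an extension of any height $\beta$ with $\alpha\le\beta<\lambda$, given by $a\mapsto\sigma(a)\cup(a\cap[\alpha,\beta))$. Two states of the same height that agree almost everywhere extend each other; we call them \emph{equivalent}.

\begin{lemma}\label{closed}
The forcing notions $\mathbb P$ and $\mathbb S$ are $\kappa$-directed closed.
\end{lemma}

\begin{proof}
Fewer than $\kappa$ pairwise compatible stems $(b_i,\alpha_i)$ have the common extension $(\bigcup_ib_i,\sup_i\alpha_i)$. Let $S_i=(\sigma_i,\alpha_i)$ be a directed family of fewer than $\kappa$ states. By $\kappa$-completeness, for almost all $a$ the stems $S_i(a)$ are pairwise compatible. Put $\sigma(a)=\bigcup_i\sigma_i(a)$ for these $a$, and $\sigma(a)=\emptyset$ for the others. Then $(\sigma,\sup_i\alpha_i)$ is a state that extends every $S_i$.
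\end{proof}

Longer sequences need more care.

\begin{definition}
A sequence of states $S_\xi=(\sigma_\xi,\alpha_\xi)$ is a \emph{tower} if
\begin{enumerate}
\item each term extends the earlier terms everywhere;
\item at limit $\xi$ we have $\alpha_\xi=\sup_{\eta<\xi}\alpha_\eta$ and $\sigma_\xi(a)=\bigcup_{\eta<\xi}\sigma_\eta(a)$ for all $a$;
\item for each $a$ there are fewer than $\kappa$ ordinals $\xi$ with $\sigma_{\xi+1}(a)\ne\sigma_\xi(a)$.
\end{enumerate}
\end{definition}

A tower of limit length $\delta<\lambda$ can be continued by the formulas in (2). Indeed, $\sigma_\delta$ is local, its values have size less than $\kappa$ by (2) and (3), and each $\gamma<\alpha_\delta$ is below some earlier height and hence belongs to $\sigma_\delta(a)$ for almost all $a$.

The next lemma is the key step. It says that a state can be made generic together with each of its own stems.

\begin{lemma}\label{diagonal}
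Let $O$ be a dense open subset of $\mathbb S\times\mathbb P$. Every state $S$ has an extension $S^*$ such that $(S^*,S^*(a))\in O$ for all $a\in P$.
\end{lemma}

\begin{proof}
Let $b_\xi$, $\xi<\lambda$, list each element of $P$ unboundedly often. We construct a tower $S_\xi=(\sigma_\xi,\alpha_\xi)$, $\xi<\lambda$, with $S_0=S$, and pairwise disjoint local sets $Z_\xi$.

If $b_\xi\not\subseteq\alpha_\xi$, let $S_{\xi+1}=S_\xi$ and $Z_\xi=\emptyset$. Otherwise choose $(T,(c,\beta))\in O$ extending $(S_\xi,(b_\xi,\alpha_\xi))$. Since $O$ is open, we may assume that $T=(\tau,\beta)$ has the same height $\beta$ as the stem. Let
\[
Z_\xi=\{a:\xi\notin a\text{ and }\sigma_\xi(a)=b_\xi\}\setminus\bigcup_{\eta<\xi}Z_\eta .
\]
Put $\alpha_{\xi+1}=\beta$ and
\[
\sigma_{\xi+1}(a)=
\begin{cases}
c&\text{if }a\in Z_\xi,\\
\tau(a)&\text{if $\xi\in a$ and $T(a)$ extends $S_\xi(a)$},\\
\sigma_\xi(a)&\text{otherwise.}
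\end{cases}
\]
The second case applies to almost all $a$. Hence $S_{\xi+1}$ is a state equivalent to $T$, and it extends $S_\xi$ everywhere. For $a\in Z_\xi$ we therefore have
\[
(S_{\xi+1},S_{\xi+1}(a))\in O.\tag{$**$}
\]
The value at $a$ changes at step $\xi$ only if $\xi\in a$ or $a\in Z_\xi$, and the latter happens at most once. So the construction does produce a tower.

Since $\lambda$ is $\kappa$-inaccessible, there is $\delta<\lambda$ of cofinality $\kappa$ such that for every $\eta<\delta$, each element of $\Pk\alpha_\eta$ is $b_\xi$ for some $\xi\in[\eta,\delta)$. We claim that the sets $Z_\xi$, $\xi<\delta$, cover $P$. Suppose that $a$ is in none of them, and take $\eta<\delta$ with $a\cap\delta\subseteq\eta$. Then $\sigma_\xi(a)=\sigma_\eta(a)$ and $\xi\notin a$ for all $\xi\in[\eta,\delta)$. For one of these $\xi$ we have $b_\xi=\sigma_\eta(a)$, and so $a\in Z_\xi$, a contradiction.

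By the claim and $(**)$, the state $S^*=S_\delta$ is as required.
\end{proof}

Consider now a generic extension by $\mathbb S\times\mathbb P$. By Lemma \ref{closed}, $\kappa$ is weakly compact there and $\operatorname{cf}\lambda\ge\kappa$. Let $g$ be the union of the sets $b$ such that some stem $(b,\alpha)$ is in the generic filter on $\mathbb P$. Then $g\cap\beta\in P$ for all $\beta<\lambda$, so $|g|\le\kappa$. By genericity $g$ meets every unbounded subset of $\lambda$ in the ground model, and the ground model has $\lambda$ disjoint such sets. Hence in the extension
\[
\operatorname{cf}\lambda=|\lambda|=|P|=\kappa .
\]

We use weak compactness in the following form. \emph{Given $\kappa$ functions from $\lambda$ to $\theta$, every unbounded $E\subseteq\lambda$ has an unbounded subset on which each of them is eventually constant.} To see this, list the functions as $\varphi_i$, $i<\kappa$. Consider the sequences that are equal to $\langle\varphi_i(\beta):i<j\rangle$ for unboundedly many $\beta\in E$, where $j<\kappa$. They form a tree of height $\kappa$ with levels of size less than $\kappa$. Take a cofinal branch, and choose an increasing unbounded sequence of $\beta_j\in E$, $j<\kappa$, such that $\beta_j$ realizes its $j$th node.

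We now define, by downward induction on $m\le r$, an $\mathbb S$-name $\dot F_m$ for a function from $P^m$ to $\theta$ and an $(\mathbb S\times\mathbb P)$-name $\dot E_m$ for an unbounded subset of $\lambda$. Let $\dot F_r$ and $\dot E_r$ be the canonical names for $F$ and $\lambda$.

Let $m<r$. By the preceding paragraph there are $(\mathbb S\times\mathbb P)$-names $\dot E_m$ and $\dot L_m$ such that it is forced that $\dot E_m$ is an unbounded subset of $\dot E_{m+1}$ and that, for each $\bar x\in P^m$,
\[
\dot F_{m+1}(\bar x,\dot g\cap\beta)=\dot L_m(\bar x)\quad\text{for all sufficiently large }\beta\in\dot E_m .
\]

\begin{definition}
A state $S$ \emph{gives $\bar x\in P^m$ the color $i$} if
\[
(S,S(a))\Vdash\dot L_m(\bar x)=i\quad\text{for almost all }a .
\]
\end{definition}

The set of such $a$ is local, because membership in it depends only on $S(a)$. A state gives $\bar x$ at most one color, and all its extensions give $\bar x$ the same color. The states that give $\bar x$ some color are dense: apply Lemma \ref{diagonal} to the set of conditions deciding $\dot L_m(\bar x)$, and use the $\kappa$-completeness of $U$. We complete the induction by letting $\dot F_m(\bar x)$ be the color given to $\bar x$ by the states in the generic filter on $\mathbb S$.

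In particular, if $T\Vdash_{\mathbb S}\dot F_m(\bar x)=i$, where $m<r$, then some extension of $T$ gives $\bar x$ the color $i$.

Fix a state that gives a color to the empty tuple, and call this color $i^*$. The rest of the construction takes place in the ground model. We count the empty tuple as a $0$-chain.

\begin{definition}
An \emph{approximation} is a pair $(S,H)$, where $S=(\sigma,\alpha)$ is a state, $H\subseteq\Pk\alpha$, and
\begin{enumerate}
\item[(a)] every $r$-chain in $H$ has color $i^*$;
\item[(b)] for \emph{every} $a\in P$, every $m<r$ and every $m$-chain $\bar x$ in $H$ whose members are subsets of $\sigma(a)$,
\[
(S,S(a))\Vdash\dot L_m(\bar x)=i^* .
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{start}
There is an approximation of the form $(S,\emptyset)$.
\end{lemma}

\begin{proof}
The state fixed above satisfies (b) for all $a$ in some $A\in U$. Pick $a_0\in A$, and change the value at each $a\notin A$ to the value at $a_0$. The resulting state is equivalent to the old one and satisfies (b) for all $a$.
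\end{proof}

\begin{lemma}\label{step}
Let $(S,H)$ be an approximation with $S=(\sigma,\alpha)$, let $d\in P$ and let $\xi<\lambda$. There is an approximation $(S',H\cup\{y\})$, with $S'=(\sigma',\alpha')$, such that $d\subseteq y$, $S'$ extends $S$ everywhere, and $\sigma'(a)=\sigma(a)$ whenever $\xi\notin a$.
\end{lemma}

\begin{proof}
Almost all $a$ satisfy $d\cap\alpha\subseteq\sigma(a)$. Let $a_0$ be one of them and put $b=\sigma(a_0)$. Choose $\gamma$ with $\alpha<\gamma<\lambda$ and $d\subseteq\gamma$. The stem $p=(b\cup d\cup\{\alpha\},\gamma)$ extends $S(a_0)$.

Let $C$ be the set of all chains in $H$ of length less than $r$ whose members are subsets of $b$. Since $\kappa$ is inaccessible, $|C|<\kappa$. Recall that $\dot E_0$ is forced to be included in each $\dot E_m$, and $\lambda$ is forced to have cofinality $\kappa$. So by (b), the condition $(S,p)$ forces that there is $\beta\in\dot E_0$ above $\gamma$ such that
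\[
\dot F_{m+1}(\bar x,\dot g\cap\beta)=i^*\quad\text{for every $m<r$ and every $m$-chain }\bar x\in C .
\]
Take an extension $(T,q)$ of $(S,p)$ that decides such a $\beta$ and forces $\dot g\cap\beta=y$ for some $y\in P$. Then
\[
y\cap\alpha=b\qquad\text{and}\qquad d\cup\{\alpha\}\subseteq y .
\]
As $\dot F_{m+1}$ is an $\mathbb S$-name, $T\Vdash_{\mathbb S}\dot F_{m+1}(\bar x,y)=i^*$ for each $m$-chain $\bar x\in C$.

Since $\alpha\in y$, the set $y$ is not included in any member of $H$. The members of $H$ included in $y$ are those included in $b$. Thus the new chains of length at most $r$ in $H\cup\{y\}$ are exactly the chains $(\bar x,y)$ with $\bar x\in C$. Those of length $r$ have color $i^*$, because $\dot F_r$ names $F$. This proves (a).

Using Lemma \ref{closed}, extend $T$ fewer than $\kappa$ times to obtain a state $T'=(\tau,\alpha')$, with $y\subseteq\alpha'$, that gives the color $i^*$ to every new chain of length less than $r$. Let $A$ be the set of all $a$ such that $\xi\in a$, $T'(a)$ extends $S(a)$, and
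\[
(T',T'(a))\Vdash\dot L_{m}(\bar z)=i^*\quad\text{for every $m<r$ and every new $m$-chain }\bar z .
\]
Then $A\in U$. Put $\sigma'(a)=\tau(a)$ for $a\in A$, and $\sigma'(a)=\sigma(a)$ for $a\notin A$. The state $S'=(\sigma',\alpha')$ is equivalent to $T'$ and extends $S$ everywhere.

It remains to check (b). Let $\bar z$ be a chain of length less than $r$ in $H\cup\{y\}$ whose members are subsets of $\sigma'(a)$. If $\bar z$ is a chain in $H$, then its members are subsets of $\sigma'(a)\cap\alpha=\sigma(a)$. The required statement is then forced by $(S,S(a))$, and hence by $(S',S'(a))$. If $\bar z$ is new, then $\alpha\in y\subseteq\sigma'(a)$, and so $a\in A$. In this case the statement is forced by $(T',T'(a))$, which is equivalent to $(S',S'(a))$.
\end{proof}

To finish the proof, enumerate $P$ as $d_\xi$, $\xi<\lambda$. Start with the approximation $(S_0,\emptyset)$ of Lemma \ref{start}. Obtain $(S_{\xi+1},H_{\xi+1})$ from $(S_\xi,H_\xi)$ by Lemma \ref{step}, applied to $d_\xi$ and $\xi$, and take unions at limit stages. The value at $a$ changes only at the steps $\xi\in a$, so the states form a tower.

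At a limit stage $\delta$ the result is again an approximation. Indeed, a finite chain in $H_\delta$ lies in some $H_\xi$ with $\xi<\delta$. If its members are subsets of $\sigma_\delta(a)$, then they are subsets of $\sigma_\delta(a)\cap\alpha_\xi=\sigma_\xi(a)$. Thus (a) and (b) are inherited from stage $\xi$.

The set $\bigcup_{\xi<\lambda}H_\xi$ is cofinal, and all its $r$-chains have color $i^*$.\qed

\section{Proof of Theorems 1 and 3}

\begin{proof}[Proof of Theorem \ref{least}]
Apter and Gitik \cite{AG} proved that if $\kappa$ is supercompact, then in some forcing extension $\kappa$ is the least measurable cardinal, is strongly compact, and remains strongly compact after any further $\kappa$-directed closed forcing. We work in that extension. There $\kappa$ is indestructibly weakly compact, and every $\Pk\lambda$ carries a fine $\kappa$-complete ultrafilter.

By Solovay's theorem \cite{So}, strong compactness implies that $\nu^{<\kappa}=\nu$ for all regular $\nu\ge\kappa$. The same equality follows for singular $\nu$ of cofinality at least $\kappa$, since their subsets of size less than $\kappa$ are bounded. Hence each $\lambda$ in the statement of Theorem \ref{least} is $\kappa$-inaccessible, and Theorem \ref{main} applies.
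\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly (2) implies (1). That (1) implies (3) is known, and we recall the argument. Color a chain $x\subsetneq y\subsetneq z$ according to whether $h_y\rest x=h_z\rest x$, and let $H$ be cofinal and homogeneous. Above any $x\in H$ there is an increasing sequence of length $\kappa$ in $H$, and $2^{|x|}<\kappa$. So equality holds for some $3$-chain in $H$, and therefore for all of them. As $H$ is directed, the functions $h_y\rest x$, for $x\subsetneq y$ in $H$, are pairwise compatible. Their union is the required $h$.

Assume (3). There are $2^{<\lambda}=\lambda$ local sets; list them as $A_\xi$, $\xi<\lambda$. For $\xi\in y$ let $h_y(\xi)=1$ if and only if $y\in A_\xi$. Take $h$ as in (3), and let $U=\{A_\xi:h(\xi)=1\}$. For any $x\in\Pk\lambda$ and any fewer than $\kappa$ local sets, $U$ agrees on these sets with the principal ultrafilter at some $y\supseteq x$. Hence $U$ satisfies $(*)$, and Section 2 gives (2).
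\end{proof}

The remark following Theorem \ref{main} is proved in the same way. In one direction, apply Theorem \ref{main} to $\lambda=(2^\nu)^+$ for $\nu\ge\kappa$. In the other, note that the proof of (3) from (1) used only that $\kappa$ is inaccessible. If (3) holds for some $\lambda\ge2^{|\Pk\nu|}$, then the last paragraph, applied to the sets $\{a:a\cap\nu\in A\}$ for $A\subseteq\Pk\nu$, yields a fine $\kappa$-complete ultrafilter on $\Pk\nu$.

\section{Proof of Theorem 4}

We write $\prec$ for the order of $D$, and keep $<$ for ordinals.

\begin{lemma}\label{basic}
{\rm(i)} If a cofinal set $C\subseteq D$ is well-ordered by $\lhd$, then it has a cofinal subset on which $x\prec y$ implies $x\lhd y$.

{\rm(ii)} If $|D|=\aleph_1$ and $D$ does not have finite character, then every cofinal subset of $D$ is uncountable, and every uncountable subset of $D$ has an infinite bounded subset.
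\end{lemma}

\begin{proof}
(i) Take, for each $d\in D$, the $\lhd$-least $x\in C$ with $d\preceq x$.

(ii) A countable cofinal set contains a cofinal chain of type $\omega$, which would witness finite character. Suppose that distinct elements $x_\xi$, $\xi<\omega_1$, form a set with no infinite bounded subset. Let $D=\{d_\xi:\xi<\omega_1\}$, and choose $y_\xi$ above $d_\xi$ and $x_\xi$. The $y_\xi$ form a cofinal set. Since $y_\eta\preceq y_\xi$ implies $x_\eta\preceq y_\xi$, this set witnesses finite character.
\end{proof}

\begin{proof}[Proof in case (1)]
Let $\rho=\aleph_n$ be the least size of a cofinal set. Let $k$ be least such that some cofinal set $C$ has the property that each of its elements has fewer than $\aleph_k$ predecessors in $C$. By Lemma \ref{basic}(i), $k\le n$. Suppose that $k>0$, and put $\mu=\aleph_{k-1}$.

We may assume that $C=\{c_\xi:\xi<\rho\}$, listed without repetitions. For each $y\in D$ the set $I(y)=\{\xi:c_\xi\preceq y\}$ has size at most $\mu$. Let $s(y)=\sup I(y)<\rho$. If $x\preceq y$, then $s(x)$ is the supremum of a subset of $I(y)$. Hence there is an injection
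\[
e_y:\{s(x):x\preceq y\}\to\mu .
\]
Color a chain $x\prec x'\prec y$ according to whether
\[
e_y(s(x))<e_y(s(x')),
\]
and let $H$ be cofinal and homogeneous. We can choose $h_\xi\in H$ above $c_\xi$, for $\xi<\rho$, so that the ordinals $s(h_\xi)$ strictly increase. Thus we may assume that $s$ is one-to-one on $H$.

Suppose that the inequality holds throughout $H$. Given $x'\in H$, take $y\in H$ with $x'\prec y$. Then $e_y\circ s$ maps the predecessors of $x'$ in $H$ injectively into the ordinal $e_y(s(x'))<\mu$.

Suppose that the inequality fails throughout $H$. Fix $x_0\in H$, and let $H'=\{x\in H:x_0\prec x\}$. For $y\in H'$, the function $e_y\circ s$ maps the predecessors of $y$ in $H'$ injectively into $e_y(s(x_0))+1<\mu$.

In both cases we have a cofinal set in which every element has fewer than $\mu$ predecessors. This contradicts the choice of $k$.
\end{proof}

For case (2) we identify the underlying set of $D$ with $\omega_1$. The following lemma uses Todorcevic's walks \cite{T2}, and an unbounded family of functions in the manner of \cite{T3}.

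\begin{lemma}\label{split}
If $\mathfrak b=\aleph_1$, then there is $c:[\omega_1]^2\to2$ with the following property. For each $A\subseteq\omega_1$ of order type $\omega^2$ and all sufficiently large $\beta<\omega_1$, the function $c(\cdot,\beta)$ takes both values on $A$.
\end{lemma}

\begin{proof}
Let $C_{\beta+1}=\{\beta\}$, and for limit $\beta$ let $C_\beta$ be a cofinal subset of $\beta$ of type $\omega$. For $\alpha<\beta$, the walk $\beta=\beta_0>\dots>\beta_l=\alpha$ is given by $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$. Put
\[
w(\alpha,\beta)=\langle|C_{\beta_i}\cap\alpha|:i<l\rangle .
\]
If $\delta<\beta$ is a limit ordinal, then $C_\gamma\cap\delta$ is finite for each $\gamma>\delta$ on the walk from $\beta$ to $\delta$. Therefore
\[
w(\alpha,\beta)=w(\delta,\beta)^\frown w(\alpha,\delta)\quad\text{for all sufficiently large }\alpha<\delta .\tag{$\dagger$}
\]

Let $f_\beta$, $\beta<\omega_1$, be strictly increasing functions from $\omega$ to $\omega$ that form an increasing and unbounded sequence under eventual domination. For a finite sequence $u$ of natural numbers, let $J_\beta(u)$ be the number of positions $i>0$ such that $u(i)>f_\beta(\max_{j<i}u(j))$. Let $c(\alpha,\beta)$ be the parity of $J_\beta(w(\alpha,\beta))$.

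We claim that if $B$ is a cofinal subset of a countable limit ordinal $\delta$, then all sufficiently large $\beta$ have this property: for every nonempty $u$ there are arbitrarily large $\alpha\in B$ with
\[
J_\beta(u^\frown w(\alpha,\delta))=J_\beta(u)+1 .
\]
Choose $\alpha_k\in B$ with $|C_\delta\cap\alpha_k|\ge k$, and let $h(k)$ be the largest term of $w(\alpha_k,\delta)$. If $\beta$ is large, then $f_\beta(k)\ge h(k)$ for infinitely many $k$. Take any such $k>f_\beta(\max u)$. In $u^\frown w(\alpha_k,\delta)$, the first term after $u$ is at least $k$, so it is counted by $J_\beta$. The later terms are at most $f_\beta(k)$, so they are not counted. This proves the claim.

Now let $A$ have type $\omega^2$, let $\delta=\sup A$, and let $\Gamma$ be the set of limit points of $A$ below $\delta$. Take $\beta>\delta$ so large that the claim applies to $A$, to $\Gamma$, and to each $A\cap\gamma$ with $\gamma\in\Gamma$. Put $j=J_\beta(w(\delta,\beta))$. By the claim and $(\dagger)$ there are $\alpha\in A$ and $\gamma\in\Gamma$ with
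\[
J_\beta(w(\alpha,\beta))=J_\beta(w(\gamma,\beta))=j+1 .
\]
Applying both again at $\gamma$, we find $\alpha'\in A\cap\gamma$ with $J_\beta(w(\alpha',\beta))=j+2$. Thus $c(\alpha,\beta)\ne c(\alpha',\beta)$.
\end{proof}

\begin{proof}[Proof in case (2), when $\mathfrak b=\aleph_1$]
Suppose that $D$ does not have finite character. Color the $2$-chains by the function $c$ of Lemma \ref{split}, and let $H$ be cofinal and homogeneous.

By Lemma \ref{basic}(ii) we can choose sets $A_\xi\subseteq H$ of order type $\omega$, for $\xi<\omega_1$, such that $A_\xi$ has a $\prec$-bound $b_\xi$ and $\sup A_\eta<\min A_\xi$ whenever $\eta<\xi$. By the same lemma, or because some value is repeated infinitely often, there are $\xi_0<\xi_1<\cdots$ such that the $b_{\xi_n}$ have a common bound $b$. The set $A=\bigcup_nA_{\xi_n}$ has type $\omega^2$.

The set $\{\beta\in H:b\prec\beta\}$ is cofinal, hence uncountable. So it contains some $\beta$ for which $c(\cdot,\beta)$ takes both values on $A$. This contradicts the homogeneity of $H$.
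\end{proof}

\begin{proof}[Proof in case (2), under $\mathrm{MA}_{\aleph_1}$]
Moore \cite{Mo} constructed in ZFC a coloring $c:[\omega_1]^2\to2$ with the following property. Let $\mathcal A$ be an uncountable family of pairwise disjoint $k$-element subsets of $\omega_1$, let $B\subseteq\omega_1$ be uncountable, and let $j<2$. Then there are $a\in\mathcal A$ and $\beta\in B$ with $\max a<\beta$ and $c(\alpha,\beta)=j$ for all $\alpha\in a$.

Suppose that $D$ does not have finite character. Let $H$ be a cofinal set whose $2$-chains all have the color $i$ under $c$. By Lemma \ref{basic}, $H$ is uncountable, and we may assume that $x\prec y$ implies $x<y$ on $H$.

We use the natural forcing for adding a set with no infinite bounded subset (compare \cite{T1}). Its conditions are the pairs $(s,y)$ with $s\subseteq H$ finite and $y\in H$. A condition $(s',y')$ extends $(s,y)$ if $s\subseteq s'$, $y\preceq y'$, and no element of $s'\setminus s$ is $\preceq y$.

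To verify the countable chain condition, let $(s_\xi,y_\xi)$, $\xi<\omega_1$, be conditions. We may assume that the $s_\xi$ form a $\Delta$-system with root $s$, and that the sets $a_\xi=s_\xi\setminus s$ have a fixed size $k$. If $k=0$, any two of the conditions are compatible. Otherwise, after extending the conditions and thinning out, we may assume that $x\prec y_\xi$ for all $x\in a_\xi$, and that $y_\eta<\min a_\xi$ for $\eta<\xi$.

Moore's theorem gives $\eta$ and $\xi$ with $\max a_\eta<y_\xi$ and $c(x,y_\xi)=1-i$ for all $x\in a_\eta$. Then no element of $a_\eta$ is $\preceq y_\xi$. In particular $\eta\ne\xi$, and so $\eta<\xi$. It follows that no element of $a_\xi$ is $\preceq y_\eta$ either. Hence $(s_\eta\cup s_\xi,y)$ extends both conditions, for any $y\in H$ above $y_\eta$ and $y_\xi$.

For each $d\in D$ and $\alpha<\omega_1$, the conditions $(s,y)$ with $d\preceq y$ and $s\not\subseteq\alpha$ are dense. Take a filter meeting these $\aleph_1$ dense sets, and let $X$ be the union of its first coordinates. Then $X$ is uncountable. If $(s,y)$ is in the filter and $d\preceq y$, then every element of $X$ below $d$ belongs to $s$. So $X$ has no infinite bounded subset, contrary to Lemma \ref{basic}(ii).
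\end{proof}

\section{Open problems}

\begin{enumerate}
\item Can the least measurable cardinal $\kappa$ satisfy $\Pk\lambda\to\cof^2_2$ for \emph{all} $\lambda\ge\kappa$?
\item In particular, let $\mu>\kappa$ be a strong limit cardinal of cofinality $\omega$. Does the partition property for $\Pk\mu$, or for $\Pk(\mu^+)$, imply that $\kappa$ is $\kappa^+$-supercompact? By Theorem \ref{least}, a positive answer would show that the property need not pass from larger to smaller $\lambda$.
\item Does ZFC prove that a directed set $D$ of size $\aleph_1$ with $D\to\cof^2_2$ has finite character? By Theorem \ref{finite}, a counterexample requires $\mathfrak b>\aleph_1$ and the failure of $\mathrm{MA}_{\aleph_1}$, and it cannot have the partition property for triples.
\end{enumerate}

\end{document}
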